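\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\al}{{\alpha}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Schottky relations among Niemeier theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We determine, in every genus, all linear relations that the theta
  series of the 24 Niemeier lattices satisfy on period matrices of
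  curves.  It follows that the Jacobian locus of genus $g$ satisfies a
  non-trivial modular equation of weight 12 exactly when
  $4 \leq g \leq 10$, and that the 24 theta series are linearly
  independent on this locus exactly when $g \geq 12$.  In genus 5 the
  equation is unique and can be written with four terms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fH_g$ be the Siegel upper half space of genus $g$, and let
$J_g \subset \fH_g$ be the closure of the set of period matrices of
smooth curves.  The Schottky problem asks for equations of $J_g$.  A
positive definite even unimodular lattice $N$ of rank $n$ has a theta
series
\[
  \theta^g_N(\tau) = \sum_{v \in N^g} \e(v;\tau) \,, \qquad
  \e(v;\tau) = \exp\Big(\pi i \sum_{k,l} \tau_{kl}\,(v_k,v_l)\Big) \,,
\]
which is a modular form of weight $n/2$ for $\Sp_{2g}(\Z)$.  In this
paper we decide which linear combinations of these series vanish on
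$J_g$ when $n = 24$.  The lattices of this rank are the 24 Niemeier
lattices, among which we count the Leech lattice.

In rank 16 there are two lattices, and the answer is known.  Igusa
proved that the difference of their theta series in genus 4 is
Schottky's equation for $J_4$ \cite{igusa:invariant,
  igusa:irreducibility}.  Grushevsky and Salvati Manni proved that this
difference does not vanish on $J_5$ \cite{gsm}.  Equations for $J_g$ in
all genera can be written in terms of theta constants \cite{fgsm}, but
their weights grow quickly with $g$.  The relations among Niemeier
theta series on all of $\fH_g$ were studied by Borcherds, Freitag, and
Weissauer \cite{bfw} and by Nebe and Venkov \cite{nebe.venkov}, and
their determination was completed by Chenevier and Lannes
\cite{chenevier.lannes}.  These series span the modular forms of weight
12 in every genus \cite{chenevier.lannes, chenevier.taibi}.  Up to a
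common factor, their restrictions to $J_g$ are partition functions of
conformal field theories of central charge 24.  Gaberdiel and Volpato
\cite{gaberdiel.volpato} separated such partition functions by means of
Casimir invariants, and Carpi and Codogni \cite{carpi.codogni} have
related them to the geometry of the moduli space of curves.  To our
knowledge, the linear relations among these restrictions have not been
determined before.

We name a Niemeier lattice with roots by its root system.  The first
relation beyond Schottky's is the following.

\begin{thm}\label{thm:five}
  The modular form
  \[
    99\,\big(\theta^g_{D_4^6} - \theta^g_{A_5^4D_4}\big)
    - 7\,\big(\theta^g_{D_6^4} - \theta^g_{A_9^2D_6}\big)
  \]
  vanishes to order exactly one along $J_g$ for $g=4$ and for $g=5$.
\end{thm}

Relations of this kind continue to exist up to genus 10.

\begin{thm}\label{thm:table}
  The span of the Niemeier theta series has the following dimensions
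  on $\fH_g$ and on $J_g$.
  \[
    \begin{array}{c|cccccccccccc}
      g & 1&2&3&4&5&6&7&8&9&10&11&\geq 12\\ \hline
      \fH_g & 2&3&4&6&8&11&14&18&20&22&23&24\\
      J_g & 2&3&4&5&7&9&12&15&18&21&23&24
    \end{array}
  \]
  The modular forms of weight $12$ that vanish on $J_g$ therefore form
  a space of dimension $1,1,2,2,3,2,1$ for $g = 4,\dots,10$, and of
  dimension zero for all other $g$.
\end{thm}

The row for $\fH_g$ is the result of \cite{nebe.venkov,
  chenevier.lannes}, and we use it in our proofs.  A Niemeier lattice
$N$ has $24\,h(N)$ roots, where $h(N)$ is its Coxeter number.  Theorems
\ref{thm:five} and \ref{thm:table} come from a criterion that trades
vanishing on $J_g$ for vanishing on the whole half space of genus
$g-1$.  We set $\theta^0_N = 1$.

\begin{thm}\label{thm:main}
  Let $g \geq 1$ and $g \neq 9$.  A linear combination
  $\sum_N c_N\, \theta^g_N$ of Niemeier theta series vanishes on $J_g$
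  if and only if $\sum_N c_N = 0$ and the form
  \[
    \sum_N\, (h(N)+1)\, c_N\, \theta^{g-1}_N
  \]
  vanishes on $\fH_{g-1}$.  For $g=9$ the same is true with
  $\fH_1 \times \fH_7$ in place of $\fH_8$.
\end{thm}

The exception is caused by a form of weight 12 and genus 8 that is
singular along $J_8$.  Our proof shows that this form is unique up to a
scalar, and that it has no analogue in any other genus.

Theorem~\ref{thm:five} contradicts a statement of Codogni and
Shepherd-Barron \cite{csb}, according to which the Siegel operator
takes any form vanishing on $J_g$ to a form that is singular along
$J_{g-1}$.  When a curve acquires a node, two terms contribute to the
first order variation of a modular form.  Formula \eqref{eqn:first}
below shows that they have the same shape and can cancel.  The
conclusion drawn in \cite{csb} is that no non-trivial combination of
theta series vanishes on $J_g$ for all $g$.  Theorem~\ref{thm:table}
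confirms this in rank 24, and we make no claim about higher ranks.

The proof of Theorem~\ref{thm:main} combines an identity of Fay
\cite{fay} with the principle of Harris and Morrison
\cite{harris.morrison} that a modular form of small slope vanishes on
the moduli space of curves.  Slopes have been applied to partition
functions in \cite{carpi.codogni}.  To exclude further relations we use
Casimir invariants, following the idea of \cite{gaberdiel.volpato}.

\section{Theta series and period matrices}

We collect here the facts about degenerating curves and Niemeier
lattices that are needed later, and we restate our problem in terms of
functions on a finite set.

Let $C$ be a smooth curve of genus $g-1$ with a symplectic homology
basis, normalized differentials $\omega_1,\dots,\omega_{g-1}$, and
period matrix $\tau_C$.  Let $E$ be its prime form and $B$ its
normalized bidifferential, which has a double pole on the diagonal.
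Choose distinct points $p,q \in C$ with local coordinates $\zeta_p$ and
$\zeta_q$; these are used to evaluate differentials.  The \emph{plumbing
family} $\zeta_p \zeta_q = t$ consists of curves of genus $g$.  Write
their period matrices as
$\tau(t) = \left(\begin{smallmatrix} \tau' & z\\ z^T & \sigma
  \end{smallmatrix}\right)$, where $\tau'$ has size $g-1$ and $t$ tends
to zero in a sector.  By Yamada's formulas \cite{yamada} we have
\begin{equation}\label{eqn:plumb}
  \begin{split}
    \tau'_{kl} &= (\tau_C)_{kl} - 2\pi i\,t\,
    \big(\omega_k(p)\omega_l(q) + \omega_k(q)\omega_l(p)\big) + O(t^2)\,,\\
    z &= \textstyle\int_q^p \omega + O(t)\,, \qquad
    e^{2\pi i \sigma} = -t/E(p,q)^2 + O(t^2) \,.
  \end{split}
\end{equation}

A \emph{second order theta function} for $\tau_C$ is an entire function
$\phi$ on $\C^{g-1}$ that satisfies
$\phi(z + \tau_C m + n) = \exp(-2\pi i\, m^T\tau_C m - 4\pi i\, m^T z)\,
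\phi(z)$ for $m,n \in \Z^{g-1}$.  Every such function is a linear
combination of products $\vartheta(z+w)\vartheta(z-w)$ of Riemann theta
functions.  Fay's identity \cite[Cor.~2.12]{fay} therefore gives
\begin{equation}\label{eqn:fay}
  \frac{\phi\big(\int_q^p\omega\big)}{E(p,q)^2}
  = \phi(0)\,B(p,q) + \frac12 \sum_{k,l}
  \frac{\partial^2\phi}{\partial z_k \partial z_l}(0)\,
  \omega_k(p)\,\omega_l(q) \,.
\end{equation}
In particular, $\phi(\int_q^p\omega) = 0$ whenever the $2$-jet of $\phi$
at the origin is zero, a consequence familiar from \cite{vgvdg}.

Let $g \geq 2$.  On the moduli stack of irreducible stable curves of
genus $g$, let $\bE$ be the Hodge bundle, let $\lambda = \det \bE$, and
let $\delta$ be the boundary divisor.  A modular form of weight $k$
defines a section of $\lambda^k$.  In a plumbing family $t$ is a local
equation of $\delta$, and the normalized differentials extend to a
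frame of $\bE$.  A general pencil of genus $g$ curves generating the
Picard group of a K3 surface gives a rational curve in this stack with
$\deg\lambda = g+1$ and $\deg\delta = 6g+18$.  For $g \leq 9$ and
$g = 11$ such pencils sweep out a dense subset \cite{mukai,
  mori.mukai}.  A non-zero section of $\lambda^k$ that vanishes to
order $b$ along $\delta$ must then satisfy
\begin{equation}\label{eqn:slope}
  k \geq s_g\, b \,,
\end{equation}
where $s_g = 6 + 12/(g+1)$.  For $g=10$ the pencils sweep out an
irreducible divisor of class $7\lambda-\delta$ \cite{farkas.popa}.
After removing this divisor from the zero locus, the same argument
gives \eqref{eqn:slope} with $s_{10} = 7$.  For $g=1$ the inequality
holds with $s_1 = 12$, by the valence formula.

\begin{lemma}\label{lemma:slope}
  Let $1 \leq g \leq 11$.  Let $V$ be a space of holomorphic functions
  on $\fH_g$ on which the metaplectic cover of $\Sp_{2g}(\Z)$ acts in
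  weight $k \in \frac12\Z_{>0}$ through a finite group $G$.  Assume
  that $f(\tau(t)) = O(|t|^b)$ for all $f \in V$ and all plumbing
  families.  If $k < s_g b$, then every $f \in V$ vanishes on $J_g$.
\end{lemma}

\begin{proof}
  The product $\prod_{\gamma \in G} (\gamma f)^2$ is a modular form of
  weight $2k|G|$ that vanishes to order at least $2b|G|$ along
  $\delta$.  It vanishes on $J_g$ by \eqref{eqn:slope}.  Since
  Teichm\"uller space is connected, one of its factors vanishes on
  $J_g$.  The same then holds for $f$, because $J_g$ is stable under
  $\Sp_{2g}(\Z)$.
\end{proof}

The root system of a Niemeier lattice $N$ is either empty or of rank
24, and all its components have Coxeter number $h = h(N)$
\cite[Ch.~16 and 18]{conway.sloane}.  Summing over the roots $\al$ of
$N$, we thus have
\begin{equation}\label{eqn:design}
  \sum_\al 1 = 24h \qquad\text{and}\qquad
  \sum_\al (\al,v)(\al,w) = 2h\,(v,w)
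\end{equation}
for $v,w \in N \otimes \C$.

Let $\cA$ be the algebra of complex valued functions on the set of 24
Niemeier lattices.  A vector $c = (c_N)$ defines the linear form
$c(f) = \sum_N c_N f(N)$ on $\cA$, and we write
$\Theta^g_c = \sum_N c_N \theta^g_N$.  Define subspaces
\[
  \cV_g \subset \cW_g \subset \cF_g \subset \cA
\]
as follows.  The space $\cF_g$ is spanned by the functions
$N \mapsto \theta^g_N(\tau)$ for $\tau \in \fH_g$, and $\cV_g$ by those
with $\tau \in J_g$.  The space $\cW_g$ is spanned by $\cV_g$ together
with the first partial derivatives of $\theta^g_N$ at points of $J_g$.
All three spaces equal $\C$ for $g=0$.  So $\Theta^g_c$ vanishes on
$J_g$ if and only if $c$ kills $\cV_g$, and it vanishes there to order
at least two if and only if $c$ kills $\cW_g$.

The space $\cF_g$ is also spanned by the Fourier coefficients of
$\theta^g_N$.  It therefore contains the number of tuples in $N$ with
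any given Gram matrix of rank at most $g$, and all convergent sums of
multiples of such functions.  We have
$\cV_1 = \cF_1 = \C + \C h$.  Since $J_a \times J_b \subset J_{a+b}$
and theta series factor on block diagonal matrices, we have
\begin{equation}\label{eqn:mult}
  \cF_a\, \cF_b \subset \cF_{a+b} \,, \qquad
  \cV_a\, \cV_b \subset \cV_{a+b} \,, \qquad
  \cV_a\, \cW_b \subset \cW_{a+b} \,.
\end{equation}
In particular, each of the three sequences of subspaces is increasing.

\section{Proof of Theorems 1, 2, and 3}

We first reduce the computation of $\cV_g$ to that of $\cW_{g-1}$.

\begin{lemma}\label{lemma:step}
  For $g \geq 1$ we have $\C + (h+1)\,\cW_{g-1} \subset \cV_g$, with
  equality for $g \leq 11$.
\end{lemma}

\begin{proof}
  The case $g=1$ is clear, so let $g \geq 2$.  Sorting tuples by the
  norm of their last vector gives
  \begin{equation}\label{eqn:fj}
    \theta^g_N(\tau) = \theta^{g-1}_N(\tau')
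    + e^{2\pi i\sigma}\,\phi_N(\tau',z) + O(e^{4\pi i \sigma}) \,,
  \end{equation}
  where
  \[
    \phi_N(\tau',z) = \sum_\al \sum_{v \in N^{g-1}} \e(v;\tau')\,
    \exp\Big(2\pi i \sum_k z_k (v_k,\al)\Big) \,.
  \]
  The substitution $v_k \mapsto v_k + m_k\al$ shows that $\phi_N$ is a
  second order theta function of $z$.  Write $\theta = \theta^{g-1}_N$
  and $D_{kl}\theta = \sum_v (v_k,v_l)\, \e(v;\tau')$, which is a
  non-zero multiple of $\partial\theta/\partial\tau'_{kl}$.  By
  \eqref{eqn:design} we have
  \begin{equation}\label{eqn:jet}
    \phi_N(\tau',0) = 24h\,\theta \qquad\text{and}\qquad
    \frac{\partial^2\phi_N}{\partial z_k\partial z_l}(\tau',0)
    = -8\pi^2 h\, D_{kl}\theta \,.
  \end{equation}
  Set $D = \sum_{k,l} \omega_k(p)\omega_l(q) D_{kl}$.  In a plumbing
  family, the first term of \eqref{eqn:fj} contributes
  $4\pi^2 D\theta$ to the coefficient of $t$, by \eqref{eqn:plumb}.
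  The second term contributes $4\pi^2 h\,D\theta - 24h\,B(p,q)\theta$,
  by \eqref{eqn:fay} and \eqref{eqn:jet}.  With the right side
  evaluated at $\tau_C$, we obtain
  \begin{equation}\label{eqn:first}
    \theta^g_N(\tau(t)) = \theta
    + t\,\big( 4\pi^2 (h+1)\, D\theta - 24h\,B(p,q)\,\theta \big)
    + O(t^2) \,.
  \end{equation}

  The form $B$ and the products $\omega_k(p)\omega_l(q)$ are linearly
  independent on $C \times C$.  It follows that
  $\Theta^g_c(\tau(t)) = O(t^2)$ in all plumbing families if and only
  if $c$ kills $\theta$, $h\theta$, and $(h+1)D_{kl}\theta$ at every
  $\tau_C$.  This says that $c$ kills $\cV_{g-1} + (h+1)\cW_{g-1}$.
  The condition is necessary for $\Theta^g_c$ to vanish on $J_g$.  For
  $g \leq 11$ it is also sufficient, by Lemma~\ref{lemma:slope}, since
  $12 < 2s_g$.  The result follows by induction on $g$.
\end{proof}

Define $x,y \in \cA$ as sums over the components of the root system.  A
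component of type $A$ contributes $(x,y) = (0,0)$, and $D_n$
contributes $(\binom n4,0)$.  The components $E_6$, $E_7$, and $E_8$
contribute $(45,1)$, $(315,28)$, and $(3150,1120)$.  (These numbers
count subsystems of types $D_4$ and $E_6$; compare \cite{bfw}.)  There
are nine lattices with $x=y=0$, and their Coxeter numbers are the roots
of
\[
  Z(h) = h(h-2)(h-3)(h-4)(h-5)(h-7)(h-9)(h-13)(h-25) \,.
\]
The other fifteen are listed below.
\[
  \begin{array}{l|rrr}
    N & h & x & y\\ \hline
    A_5^4D_4 & 6 & 1 & 0\\
    D_4^6 & 6 & 6 & 0\\
    A_7^2D_5^2 & 8 & 10 & 0\\
    A_9^2D_6 & 10 & 15 & 0\\
    D_6^4 & 10 & 60 & 0\\
    A_{11}D_7E_6 & 12 & 80 & 1\\
    E_6^4 & 12 & 180 & 4\\
    D_8^3 & 14 & 210 & 0
  \end{array}
  \qquad\qquad
  \begin{array}{l|rrr}
    N & h & x & y\\ \hline
    A_{15}D_9 & 16 & 126 & 0\\
    A_{17}E_7 & 18 & 315 & 28\\
    D_{10}E_7^2 & 18 & 840 & 56\\
    D_{12}^2 & 22 & 990 & 0\\
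    D_{16}E_8 & 30 & 4970 & 1120\\
    E_8^3 & 30 & 9450 & 3360\\
    D_{24} & 46 & 10626 & 0\\
    & & &
  \end{array}
\]
Let $\cL_g \subset \cA$ consist of the functions
$P(h) + Q(h)\,x + S(h)\,y$, where $P$, $Q$, and $S$ are polynomials of
degrees at most $g$, $g-4$, and $g-6$.  The functions $S(h)y$, with $S$
of arbitrary degree, form a space with basis $y$, $hy$, $h^2y$.

\begin{lemma}\label{lemma:linear}
  {\rm(a)} Assume that $P(h) + Q(h)x + S(h)y = 0$ in $\cA$, with
  $\deg P \leq 12$ and $\deg Q \leq 8$.  If $\deg P \leq 11$ or
  $Q(-1) = 0$, then $P = Q = 0$.

  {\rm(b)} Neither $x^2$ nor $(h+1)x^2$ belongs to $\cL_9$.
\end{lemma}

\begin{proof}
  (a) We may assume that all coefficients are rational.  The polynomial
  $P$ vanishes at the roots of $Z$, and both $P$ and $Q$ vanish at 6
  and 10.  Write $P = (h-6)(h-10)\,Z\,\ell$ and
  $Q = -(h-6)(h-10)\,Q_1$, where $\deg\ell \leq 1$ and
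  $\deg Q_1 \leq 6$.  After eliminating $S(12)$, $S(18)$, and $S(30)$,
  the remaining equations read $\xi(s)\,Q_1(s) = Z(s)\,\ell(s)$ for the
  following values.
  \[
    \begin{array}{c|cccccccc}
      s & 8 & 12 & 14 & 16 & 18 & 22 & 30 & 46\\ \hline
      \xi(s) & 10 & 140/3 & 210 & 126 & -210 & 990 & 2730 & 10626
    \end{array}
  \]
  If $\ell = 0$, then $Q_1 = 0$ and we are done.  Otherwise we scale
  $\ell$ to be a primitive integer polynomial and work modulo 17.  The
  numbers $\xi(s)$, $Z(12)$, and $Z(16)$ are units at 17.  The first
  seven values of $s$ are distinct modulo 17, so $Q_1$ has 17-integral
  coefficients by interpolation.  Since $46 \equiv 12$, while
  $\xi(46) \equiv 1$ and $\xi(12) \equiv 7$, we must have
  $\ell(12) \equiv 0$.  This is impossible if $\deg P \leq 11$, as
  $\ell = \pm1$ in that case.  If $Q(-1) = 0$, then
  $Q_1(16) \equiv 0$, hence $\ell(16) \equiv 0$.  The reduction of
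  $\ell$ then has two roots, which is again impossible.

  (b) Assume that $w(h)x^2 = P(h) + Q(h)x + S(h)y$ with
  $\deg P \leq 9$.  Then $P$ is a constant multiple of $Z$.  The two
  lattices with $h=6$ give $P(6) = -6\,w(6)$, and those with $h=10$
  give $P(10) = -900\,w(10)$.  Since $Z(6) = 57456$ and
  $Z(10) = 2268000$, we get $5\,w(6) = 19\,w(10)$.  This fails for
  $w = 1$ and for $w = h+1$.
\end{proof}

Part (a) shows that
\begin{equation}\label{eqn:one}
  1 \notin (h+1)\,\cL_{11} \,,
\end{equation}
and that $\cL_1,\dots,\cL_{12}$ have dimensions
$2,3,4,6,8,11,14,17,19,21,23,24$.  Comparison with the known dimensions
of $\cF_g$ gives
\begin{equation}\label{eqn:dims}
  \dim\cF_g - \dim\cL_g =
  \begin{cases} 1 & \text{if $g = 8, 9, 10$,}\\
    0 & \text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lemma:lower}
  We have $\cL_g \subset \cW_g$ for all $g$.
\end{lemma}

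\begin{proof}
  Let $\fg$ be the reductive Lie algebra with Cartan subalgebra
  $N \otimes \C$ and the same roots as $N$.  Extend the form on $N$ to
  an invariant form on $\fg$.  Let $\{e_a\}$ be a basis consisting of
  root vectors and an orthonormal basis of $N\otimes\C$, and let
  $\{e^a\}$ be the dual basis.  Set $\Omega = \sum_a e_a \otimes e^a$,
  and define $T_g \in \cA$ by
  $T_g(N) = \tr_{\fg\otimes\fg}(\Omega^g)$.  We claim that, for
  $g \geq 3$,
  \begin{equation}\label{eqn:casimir}
    T_g/(h+1) \in \cW_g + \cF_{g-1} \,.
  \end{equation}

  The Frenkel--Kac construction \cite{frenkel.kac} provides correlation
  functions $\langle X_1(z_1)\cdots X_n(z_n)\rangle$ for $X_j \in \fg$.
  They are rational in the $z_j$, symmetric, and $\fg$-invariant.
  Taking the residue at $z_j = z_k$ replaces $X_j(z_j)X_k(z_k)$ with
  $[X_j,X_k](z_k)$, and the two-point function is
  $(X_1,X_2)/(z_1-z_2)^2$.  Consider the $\cA$-valued rational function
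  \[
    K = \sum_{a_0,\dots,a_g} \Big\langle \prod_{k=0}^g
    e_{a_k}(p_k)\, e^{a_k}(q_k) \Big\rangle \,.
  \]
  The sum over $a_0$ is the trace of an invariant bilinear form on
  $\fg$.  The dimension of each simple factor of $\fg$ is $h+1$ times
  its rank, so restricting $e_{a_0}$ to the Cartan subalgebra gives
  $K/(h+1)$.  This is also true for the Leech lattice, where $h=0$.  By
  Wick's formula, the terms of $K/(h+1)$ in which some other $e_{a_k}$
  lies in the Cartan subalgebra add up to sums, over tuples of at most
  $g-1$ roots, of functions of their Gram matrices.  They belong to
  $\cF_{g-1}$.  The remaining terms add up to
  $\prod_{k\geq1}(p_k-q_k)^{-2}$ times
  \begin{equation}\label{eqn:wick}
    \sum_{\al_1,\dots,\al_g}
    \Big( \frac{24}{(p_0-q_0)^2}
    + \sum_{k,l} (\al_k,\al_l)\,\eta_k(p_0)\,\eta_l(q_0) \Big)
    \prod_{k<l} \chi_{kl}^{(\al_k,\al_l)} \,,
  \end{equation}
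  where the $\al_k$ are roots,
  $\eta_k(z) = \frac1{z-p_k} - \frac1{z-q_k}$, and
  $\chi_{kl} = \frac{(p_k-p_l)(q_k-q_l)}{(p_k-q_l)(q_k-p_l)}$.

  Now let $c$ kill $\cW_g + \cF_{g-1}$.  Tuples containing a zero
  vector then contribute nothing to $\Theta^g_c$.  Let a smooth curve
  degenerate to the rational curve in which $p_k$ is glued to $q_k$ for
  $1 \leq k \leq g$.  We have $e^{2\pi i\tau_{kk}} \to 0$ and
  $e^{2\pi i\tau_{kl}} \to \chi_{kl}$ for $k \neq l$.  Divide
  $\Theta^g_c$ and $D_{kl}\Theta^g_c$ by $\prod_k e^{2\pi i\tau_{kk}}$
  and pass to the limit.  Only tuples of roots survive, and we find
  that $c$ kills \eqref{eqn:wick}.  Hence $K/(h+1)$ takes values in
  $\cW_g + \cF_{g-1}$.

  Up to sign, $T_g$ is the contraction of structure constants along the
  prism graph, which has $2g$ trivalent vertices and first Betti number
  $g+1$.  Cutting $g+1$ suitable edges turns this graph into a
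  trivalent tree, whose leaves we label with the pairs $p_k,q_k$.  The
  iterated residue of $K$ along this tree is $\pm T_g/(z-z')^2$, where
  $z$ and $z'$ are the last two variables.  This proves
  \eqref{eqn:casimir}.

  It remains to compute $T_4$ and $T_6$.  They are sums over the simple
  factors, so assume that $\fg$ is simple of rank $r$ and dimension
  $d = (h+1)r$.  We use Vogel's description of $\fg \otimes \fg$, see
  \cite{landsberg.manivel}.  On $\bigwedge^2\fg$, the operator $\Omega$
  has eigenvalue $-h$ with multiplicity $d$, and its other eigenvalues
  are zero.  On $\Sym^2\fg$ it satisfies
  \[
    (\Omega+2h)(\Omega-2)(\Omega+\beta)(\Omega+\gamma) = 0 \,,
  \]
  where $(\beta,\gamma)$ is $(2,h)$, $(4,h-2)$, or $(h/3+2,2h/3)$ in
  types $A$, $D$, and $E$.  In all cases $\beta+\gamma = h+2$ and
  $(r-1)\beta\gamma = 2h(h-2)$.  The Killing form is $2h$ times our
  form, so $\Omega$, $\Omega^2$, and $\Omega^3$ have traces $0$,
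  $4h^2d$, and $-2h^3d$ on $\fg\otimes\fg$.  The numbers
  $m_k = d^{-1}\tr_{\Sym^2\fg}(\Omega^k)$ therefore start with
  \[
    m_0 = (d+1)/2\,, \quad m_1 = h\,, \quad m_2 = 3h^2\,, \quad
    m_3 = -h^3 \,.
  \]
  With $u = \beta\gamma - 2h$, the quartic relation gives
  \[
    \begin{split}
      m_4 &= h^4 + 24h^2 - 3h(h-2)u \,,\\
      m_5 &= -h^5 - 32h^3 + 4h^2(h-2)u \,,\\
      m_6 &= h^6 + 64h^4 + 96h^2 + h(h-2)u\,(3u - 5h^2 + 12h - 12) \,.
    \end{split}
  \]
  We have $u=0$ in type $A$, $u = 2h-8$ in type $D$, and
  $u = 24,60,180$ for $E_6,E_7,E_8$.  Hence $rh(h-2)u = 384\,x$ and
  $rh(h-2)u(u-2h+8) = 138240\,y$ for every component.  Summing
  $r(m_k + h^k)$ over the components, we obtain
  \[
    \begin{split}
      T_4/(h+1) &= 48h^4 + 576h^2 - 1152\,x \,,\\
      T_6/(h+1) &= 48h^6 + 1536h^4 + 2304h^2
      - 384(5h^2-18h+36)\,x + 414720\,y \,.
    \end{split}
  \]

  By \eqref{eqn:mult} we have $h^j \in \cW_g$ for $j \leq g$, so
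  \eqref{eqn:dims} gives $\cF_3 = \cW_3$.  Now \eqref{eqn:casimir}
  shows that $x \in \cW_4$.  In the same way this implies
  $\cF_5 = \cW_5$, and then $y \in \cW_6$.  The lemma follows from
  \eqref{eqn:mult}.
\end{proof}

At this point we know that $\cW_g = \cF_g = \cL_g$ for $g \leq 7$ and
for $g \geq 11$.  The next lemma accounts for the exception in
Theorem~\ref{thm:main}.

\begin{lemma}\label{lemma:eight}
  We have $\cW_8 = \cL_8$.
\end{lemma}

\begin{proof}
  Let $c$ kill $\cL_8 = \cF_7 + h\cF_7$.  We must show that $c$ kills
  $\cW_8$.

  Let $R$ be an irreducible root lattice of rank $\rho$, with
  $1 \leq \rho \leq 8$, and set $g = 8-\rho$.  Given an isometric
  embedding $R \to N$, write each $v \in N$ as $v = \bar v + v^\perp$,
  with $\bar v$ in the dual lattice $R^*$ and $v^\perp$ orthogonal to
  $R$.  For $\mu \in (R^*)^g$ and $\tau \in \fH_g$, set
  \[
    f^R_\mu(\tau) = \sum_N c_N \sum_{R \to N}\
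    \sum_{v \in N^g,\ \bar v = \mu} \e(v^\perp;\tau) \,.
  \]
  This depends only on $\mu$ modulo $R^g$.  These functions are the
  coefficients in the theta decomposition of a Fourier--Jacobi
  coefficient of $\Theta^8_c$.  They transform in weight $12-\rho/2$
  under the dual of the Weil representation of $R$, which has finite
  image, see \cite{ziegler}.  We prove by descending induction on
  $\rho$ that all $f^R_\mu$ vanish on $J_g$.

  For $\rho = 8$ there is a single number $f^R$.  To see that it is
  zero, let $R$ be irreducible of rank 7 instead.  For $\nu \in R^*$
  with $0 < |\nu|^2 < 2$, let $R_\nu = R \oplus \Z\al$ be the lattice
  with $|\al|^2 = 2$ and $\bar\al = \nu$.  It is an irreducible root
  lattice of determinant $(2-|\nu|^2)\det R$.  By \eqref{eqn:design} we
  have $\sum_\al |\bar\al|^2 = 14h$ for every embedding $R \to N$.  Sum
  this over all embeddings and apply $c$.  The right side lies in
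  $h\cF_7$, and the roots in $R \otimes \R$ contribute an element of
  $\cF_7$.  It follows that
  \[
    \sum_{0 < |\nu|^2 < 2} |\nu|^2 f^{R_\nu} = 0 \,.
  \]
  For $R = E_7$ every $R_\nu$ is $E_8$.  For $R = D_7$ the lattices
  that occur are $D_8$ and $E_8$, and for $R = A_7$ they are $A_8$,
  $D_8$, and $E_8$.  Hence $f^{E_8} = f^{D_8} = f^{A_8} = 0$.

  Now let $\rho \leq 7$, and write $\mu = (\mu',\mu_g)$.  We may assume
  that $\mu_g$ has minimal norm in its coset.  Then
  $|\mu_g|^2 \leq (\rho+1)/4$, by the list of glue vectors in
  \cite[Ch.~4]{conway.sloane}.  For $\nu \in R^*$ define
  \[
    \psi_\nu(\tau',z) = \sum_N c_N \sum_{R\to N}\ \sum_{\bar\al=\nu}\
    \sum_{\bar v = \mu'} \e(v^\perp;\tau')\,
    \exp\Big(2\pi i\sum_k z_k (v_k^\perp,\al)\Big) \,,
  \]
  where $\al$ runs over roots and $v$ over $N^{g-1}$.  The terms of
  $f^R_\mu$ with $v_g = 0$ cancel, because $c$ kills $\cF_7$.  Thus
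  \begin{equation}\label{eqn:fmu}
    f^R_\mu(\tau) = e^{\pi i\sigma(2 - |\mu_g|^2)}
    \big( \psi_{\mu_g}(\tau',z) + O(e^{2\pi i\sigma}) \big) \,.
  \end{equation}

  Assume that $\tau' \in J_{g-1}$ and $\nu \neq 0$.  We claim that
  $\psi_\nu(\tau',z) = 0$ for all $z$.  If $|\nu|^2 > 2$ the sum is
  empty, and if $|\nu|^2 = 2$ it vanishes because $c$ kills $\cF_7$.
  If $|\nu|^2 < 2$, then a choice of $R \to N$ and $\al$ is the same as
  an embedding of the irreducible root lattice $R_\nu$ of rank
  $\rho+1$, defined as above.  Grouping the tuples $v$ by their
  projections to $R_\nu^*$ expresses $\psi_\nu$ as a sum of multiples
  of the values $f^{R_\nu}_{\mu''}(\tau')$.  These are zero by
  induction.

  The function $\psi_0$ is a second order theta function of $z$.  By
  the claim it agrees with $\sum_\nu \psi_\nu$ when
  $\tau' \in J_{g-1}$.  In this sum $\al$ runs over all roots.  By
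  \eqref{eqn:design}, its $2$-jet at $z=0$ consists of values of $c$ on
  $h\cF_7$, and is therefore zero.  By \eqref{eqn:fay} we get
  $\psi_0(\tau_C,\int_q^p\omega) = 0$.  (When $g=1$, $\psi_0$ is a
  constant, and we have shown that it is zero.)

  It now follows from \eqref{eqn:plumb} and \eqref{eqn:fmu} that
  $f^R_\mu(\tau(t)) = O(|t|^b)$ in every plumbing family, where
  $b = 2 - (\rho+1)/8$.  For $1 \leq \rho \leq 7$ we have
  \[
    \frac{12-\rho/2}{b} = 4 + \frac{36}{15-\rho}
    < 6 + \frac{12}{9-\rho} = s_g \,,
  \]
  so Lemma~\ref{lemma:slope} completes the induction.

  We return to $F = \Theta^8_c$.  By \eqref{eqn:fj} we have
  $F = e^{2\pi i\sigma}\phi(\tau',z) + O(e^{4\pi i\sigma})$, where
  \[
    \phi(\tau',z) = \sum_N c_N\phi_N(\tau',z)
    = \sum_{\mu \in (A_1^*/A_1)^7} f^{A_1}_\mu(\tau')\,
    \vartheta_\mu(\tau',z)
  \]
  and the $\vartheta_\mu$ are the standard second order theta
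  functions.  Let $\tau' \in J_7$.  Then $\phi(\tau',z) = 0$ for all
  $z$, and
  \[
    \partial\phi/\partial\tau'_{kl} = \sum_\mu
    \big(\partial f^{A_1}_\mu/\partial\tau'_{kl}\big)\,\vartheta_\mu
  \]
  is a second order theta function of $z$.  Its $2$-jet at $z=0$ is
  zero, since \eqref{eqn:jet} shows that the $2$-jet of $\phi$ is zero
  for every point of $\fH_7$.  By \eqref{eqn:fay}, $\phi$ and all its
  first derivatives vanish at $(\tau_C,\int_q^p\omega)$.  Hence all
  first derivatives of $F$ are $O(t^2)$ in plumbing families.

  Lemma~\ref{lemma:step} gives $\cV_8 \subset \cL_8$, so $F$ vanishes
  on $J_8$.  Its matrix of derivatives therefore defines a section of
  $\Sym^2\bE \otimes \lambda^{12}$, and we have shown that this section
  vanishes to order two along $\delta$.  On a K3 pencil of genus 8, the
  bundle $\bE$ is semipositive \cite{fujita} of degree 9, and
  $\deg\delta = 66$.  Every summand of
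  $\Sym^2\bE \otimes \lambda^{12}(-2\delta)$ then has degree at most
  $18 + 108 - 132 < 0$.  The section vanishes on all such pencils,
  hence everywhere, and $c$ kills $\cW_8$.
\end{proof}

We can now determine $\cW_9$ and $\cW_{10}$.  Lemma~\ref{lemma:step}
gives $(h+1)x \in \cV_5$, so $(h+1)x^2 \in \cW_9$ by \eqref{eqn:mult}.
Lemma~\ref{lemma:linear}(b) and \eqref{eqn:dims} then imply that
$\cW_9 = \cF_9$.  Suppose that $\cF_9 \subset \cL_{10}$.  We could then
write $x^2 = P(h) + Q(h)x + S(h)y$ with $\deg P \leq 10$ and
$\deg Q \leq 6$.  Since $(h+1)x^2$ also lies in $\cL_{10}$,
Lemma~\ref{lemma:linear}(a) would force $\deg P \leq 9$ and
$\deg Q \leq 5$, contradicting part (b).  So $\cW_{10}$ is strictly
larger than $\cL_{10}$, and must equal $\cF_{10}$.  In summary,
\[
  \cW_g = \cF_g \ \text{ for } g \neq 8 \,, \qquad
  \cW_8 = \cF_1\,\cF_7 \,,
\]
and $\cW_8$ has codimension one in $\cF_8$.

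The function $h+1$ is invertible in $\cA$.  By \eqref{eqn:one}, the
space $\C + (h+1)\cW_{g-1}$ has dimension $1 + \dim\cW_{g-1}$ for
$g \leq 12$.  In particular it is all of $\cA$ for $g \geq 12$.
Together with Lemma~\ref{lemma:step}, this shows that
\[
  \cV_g = \C + (h+1)\,\cW_{g-1} \qquad \text{for all $g \geq 1$.}
\]
Taking annihilators proves Theorem~\ref{thm:main}, and taking
dimensions proves Theorem~\ref{thm:table}.

Finally, let $c$ be the coefficient vector in Theorem~\ref{thm:five}.
It kills every polynomial in $h$, and
\[
  c\big((h+1)x\big) = 99\cdot7\cdot(6-1) - 7\cdot11\cdot(60-15) = 0 \,.
\]
So $c$ kills $\cV_5 = \C + (h+1)\cL_4$, which contains $\cV_4$.  On the
other hand, $c(x) = 99\cdot5 - 7\cdot45 = 180$, and $x$ belongs to
$\cW_4 \subset \cW_5$.  This proves Theorem~\ref{thm:five}.

\end{document}
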